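\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainagain}{Theorem \ref{main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RCA}{\mathsf{RCA}_0}
\newcommand{\RT}{\mathsf{RT}}
\newcommand{\TS}{\mathsf{TS}}
\newcommand{\STS}{\mathsf{STS}}
\newcommand{\FS}{\mathsf{FS}}
\newcommand{\RRT}{\mathsf{RRT}}
\newcommand{\RC}{\mathsf{RCOLOR}}
\newcommand{\RWKL}{\mathsf{RWKL}}
\newcommand{\DNR}{\mathsf{DNR}}

\title[The thin set theorem and Ramsey-type graph coloring]{The Strength of the Thin Set Theorem for Pairs:\\ Ramsey-Type Graph Coloring}
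\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The thin set theorem for pairs, $\TS^2$, says that every coloring of pairs of natural numbers by natural numbers omits a color on some infinite set. The Ramsey-type graph coloring principle $\RC_2$ says that every infinite graph without odd cycles has infinitely many vertices no two of which are joined by a walk of odd length. We prove that $\TS^2$ implies $\RC_2$ over $\RCA+I\Sigma^0_2$. It follows that the rainbow Ramsey theorem for $n$-tuples implies $\RC_2$ over this theory exactly when $n\ge3$. We also construct a $\Delta^0_2$ set of density $1$ each of whose infinite subsets computes a solution of every computable instance of $\RC_2$.
\end{abstract}

\maketitle

\section{Introduction}

Ramsey's theorem for pairs, $\RT^2_2$, does not imply weak K\"onig's lemma over the base system $\RCA$ (Liu \cite{Liu}), but it does yield a certain amount of compactness. Flood \cite{Flood} isolated this in the Ramsey-type weak K\"onig's lemma $\RWKL$. In place of a path through an infinite binary tree, $\RWKL$ asks for an infinite set on which arbitrarily long nodes of the tree are constant. Bienvenu, Patey and Shafer \cite{BPS} introduced the corresponding principles $\RC_k$ for $k$-coloring graphs. It is known that
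(i) $\RWKL$ is strictly stronger than $\DNR$, the principle asserting the existence of diagonally nonrecursive functions (\cite{BPS}, and Flood and Towsner \cite{FT});
(ii) $\RWKL$ for trees of positive measure is equivalent to $\DNR$, while $\RC_k$ is equivalent to full $\RWKL$ when $k\ge3$ \cite{BPS}; and
(iii) $\RC_2$ has a computable instance that almost no oracle solves \cite{BPS}, and it does not follow from the existence of diagonally nonrecursive functions bounded by any given computable order function (Patey \cite{PateyDNR}).
Thus $\RC_2$ is a fragment of $\RWKL$ that cannot be reached by these probabilistic and diagonal methods.

Another way to weaken Ramsey's theorem is to relax homogeneity. This leads to the thin set theorems $\TS^n$, the free set theorems $\FS^n$ and the rainbow Ramsey theorems $\RRT^n_2$, studied by Cholak, Giusto, Hirst and Jockusch \cite{CGHJ}, Csima and Mileti \cite{CM}, and Wang \cite{Wang}. A thin set has only to omit one color out of infinitely many, and one asks how much of $\RWKL$ survives so drastic a weakening. Rice \cite{Rice} proved that $\TS^2$ implies $\DNR$, which by (ii) accounts for the trees of positive measure. As far as we know, it has remained open whether any of these principles implies $\RC_2$. We show that the stable thin set theorem for pairs, $\STS^2$, already does.

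\begin{theorem}[Main Theorem]\label{main}
Over $\RCA+I\Sigma^0_2$, $\STS^2$ implies $\RC_2$. For each standard $k\ge2$, its $k$-color version $\STS^2_k$ implies $\RC_2$ over $\RCA$.
\end{theorem}

Hence $\FS^2$ and $\RRT^3_2$ also imply $\RC_2$ over $\RCA+I\Sigma^0_2$, although $\RRT^2_2$ does not (Corollary \ref{others}).

The method also bears on two questions of Patey \cite{PateyOpen}. He asks whether $\RWKL$ has a universal computable instance. He also asks whether there is an instance of $\RT^1_2$, or a computable instance of $\RT^2_2$, all of whose solutions are $\RWKL$-bounding, that is, compute solutions of all computable instances of $\RWKL$. We do not settle these questions. We obtain the following partial result on the second one.

\begin{theorem}\label{dense}
There is a $\Delta^0_2$ set $A$ of density $1$ all of whose infinite subsets are $\RC_2$-bounding.
\end{theorem}

This falls short of an answer in two respects: it concerns $\RC_2$ rather than $\RWKL$, and it says nothing about subsets of the complement of $A$.

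The proofs rest on counting how often a vertex changes color in the canonical approximation to a $2$-coloring of the graph. Vertices that have become connected change color together, so their counts move by a common translation. In Section \ref{secheights} we show that an infinite set computes a solution as soon as, in every component, its counts omit a residue modulo a fixed power of $2$ (Proposition \ref{omit}). Theorem \ref{main} follows from this. In Section \ref{secdense} we let the power of $2$ grow and prove Theorem \ref{dense}. In Section \ref{secperm} we replace the counts by words in a free group, and show that $\TS^2$ solves arbitrary systems of permutation constraints over a finite domain (Theorem \ref{perm}). The last section collects some questions.

\section{Preliminaries}

\subsection{Notations and terminologies}

We write $[X]^n$ for the set of $n$-element subsets of $X$, and $f(x,y)$ for $f(\{x,y\})$ when $x<y$. The group of residues modulo $L$ is $\Z_L$. When $L$ is even, each residue has a parity. For $S\subseteq\Z_L$ and an integer or residue $u$, let $S+u=\{z+u:z\in S\}$. For $z\ge1$, let $\nu(z)$ be the exponent of the largest power of $2$ dividing $z$. A set $A$ has \emph{density $1$} if $|A\cap[0,n)|/n\to1$.

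After renaming the vertices, we take every infinite graph to have vertex set $\N$. Given such a graph $G$, let $G_s$ be the subgraph induced on $[0,s]$. We write $x\sim_s y$ if $x,y\le s$ lie in the same component of $G_s$.

Our reference for subsystems of second order arithmetic is Simpson \cite{Simpson}. The $\Sigma^0_2$-induction scheme $I\Sigma^0_2$ is equivalent to the least number principle for $\Sigma^0_2$-formulas. $\RCA$ proves that every unbounded $\Sigma^0_1$-definable class of numbers has an infinite subset.

\subsection{The main result}

\begin{definition}
A coloring $f:[\N]^2\to\N$ is \emph{stable} if $\lim_s f(x,s)$ exists for each $x$. The principle $\TS^2$ states that for every $f:[\N]^2\to\N$ there are an infinite set $H$ and a number $c$ such that $f$ does not take the value $c$ on $[H]^2$. We say that $H$ is \emph{thin} for $f$ and \emph{omits} $c$. In $\TS^2_k$, the values of $f$ and the number $c$ are required to be less than $k$. The restrictions of these principles to stable colorings are $\STS^2$ and $\STS^2_k$.
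\end{definition}

\begin{definition}[\cite{BPS}]
A graph $G$ is \emph{locally $2$-colorable} if each $G_s$ has a proper $2$-coloring. A set $Y$ is \emph{homogeneous} for $G$ if each $G_s$ has a proper $2$-coloring that gives color $0$ to all of $Y\cap[0,s]$. The principle $\RC_2$ states that every infinite locally $2$-colorable graph has an infinite homogeneous set.
\end{definition}

The two colors can be interchanged on each component separately. So a set is homogeneous for a locally $2$-colorable graph exactly when no two of its members are joined by a walk of odd length.

\begin{mainagain}
Over $\RCA+I\Sigma^0_2$, $\STS^2$ implies $\RC_2$. For each standard $k\ge2$, $\STS^2_k$ implies $\RC_2$ over $\RCA$.
\end{mainagain}

The proof applies the thin set theorem once, to a coloring computable from $G$, and produces a homogeneous set computable from $G$ and the thin set.

\section{Counting changes of color}\label{secheights}

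Fix an infinite locally $2$-colorable graph $G$. The arguments in this section take place in $\RCA$, except for one use of $I\Sigma^0_2$ which we point out.

\subsection{Heights}

Let $\chi_s$ be the proper $2$-coloring of $G_s$ that gives color $0$ to the least vertex of each component.

\begin{definition}
For $x\le s$, the \emph{height} of $x$ at stage $s$ is
\[
h_s(x)=\chi_x(x)+\big|\{t: x\le t<s\text{ and }\chi_{t+1}(x)\ne\chi_t(x)\}\big|.
\]
\end{definition}

\begin{lemma}\label{heights}
Let $x\le s\le t$.
\begin{enumerate}
\item[\rm(i)] $h_s(x)\equiv\chi_s(x)\pmod 2$.
\item[\rm(ii)] If $x\sim_s y$, then $h_t(x)-h_s(x)=h_t(y)-h_s(y)$.
\item[\rm(iii)] $h_s(x)\le h_t(x)\le x+1$. Hence $h(x)=\lim_s h_s(x)$ exists.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (i) follows by induction on $s$.

Two proper $2$-colorings of a connected graph agree everywhere or disagree everywhere. Hence, on each component of $G_j$, the passage from $\chi_j$ to $\chi_{j+1}$ changes all colors or none. Applying this for $s\le j<t$ gives (ii).

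If the colors on a component of $G_j$ change, then its least vertex gets color $1$. That vertex is therefore not least in its component of $G_{j+1}$. The least vertex in the component of $x$ can decrease at most $x$ times, which gives the bound in (iii). By bounded $\Sigma^0_1$-comprehension the numbers $h_s(x)$, $s\ge x$, have a maximum, and this is the limit.
\end{proof}

\subsection{Sets that omit a residue}

\begin{definition}\label{fills}
Let $X$ be an infinite set, let $a:X\to\N$, and let $L=2^m$ with $m\ge1$. For $x\le s$ and any $n$, put
\[
S_L(n,s,x)=\{h_s(y)+2a(y)\bmod L\ :\ y\in X,\ y\ge n,\ y\sim_s x\}.
\]
We say that $(X,a)$ \emph{fills} $\Z_L$ if for every $n$ there are $x\le s$ with $S_L(n,s,x)=\Z_L$.
\end{definition}

The function $a$ will be identically $0$ until Section \ref{secdense}. By Lemma \ref{heights} (ii), whenever $x\le s\le t$ we have
\begin{equation}\label{translate}
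S_L(n,s,x)+\big(h_t(x)-h_s(x)\big)\subseteq S_L(n,t,x).
\end{equation}
The next lemma is the reason for taking $L$ to be a power of $2$.

\begin{lemma}\label{parity}
Let $L=2^m$ with $m\ge1$. There is a function $p$ from the nonempty proper subsets of $\Z_L$ to $\{0,1\}$ such that, for each such subset $S$,
\begin{enumerate}
\item[\rm(i)] $p(S+u)\equiv p(S)+u\pmod2$ for all $u$;
\item[\rm(ii)] $S$ has an element of parity $p(S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
From each translation class of nonempty proper subsets choose a set $S_0$ and an element $z\in S_0$. Let $p(S_0+u)$ be the parity of $z+u$.

To see that this is well defined, suppose $S_0+u=S_0+u'$. Then $S_0$ is closed under adding $u-u'$. Every odd residue generates $\Z_L$, and $\emptyset\ne S_0\ne\Z_L$, so $u-u'$ is even. Both properties are now immediate from the definition.
\end{proof}

\begin{proposition}\label{omit}
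Let $X$, $a$ and $L$ be as in Definition \ref{fills}. If $(X,a)$ does not fill $\Z_L$, then $X$ has an infinite subset that is homogeneous for $G$ and computable from $G\oplus X\oplus a$. This is provable in $\RCA+I\Sigma^0_2$, and for each standard $L$ it is provable in $\RCA$.
\end{proposition}

\begin{proof}
We drop the subscript $L$. Let $r$ be the least number such that
\begin{equation}\label{bound}
\exists n\ \forall s\ \forall x\le s\ \ |S(n,s,x)|\le r.
\end{equation}
By hypothesis $L-1$ has this property, so $r<L$. Since $X$ is infinite, $r\ge1$. The choice of $r$ is the only use of $I\Sigma^0_2$. When $L$ is standard, it is a distinction between finitely many cases and needs no induction.

Fix a witness $n$ for \eqref{bound}, and let $p$ be as in Lemma \ref{parity}. Say that $x$ is \emph{selected at stage $s$} if $x\in X$, $n\le x\le s$,
\[
|S(n,s,x)|=r,\qquad\text{and}\qquad h_s(x)\equiv p\big(S(n,s,x)\big)\pmod 2 .
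\]
Let $Y$ be the class of vertices selected at some stage. It is $\Sigma^0_1$ in $G\oplus X\oplus a$.

\medskip\noindent\emph{A vertex that is selected remains selected.}
Let $x$ be selected at stage $s$, let $t\ge s$, and put $u=h_t(x)-h_s(x)$. By \eqref{translate}, $S(n,t,x)$ contains the $r$-element set $S(n,s,x)+u$. By \eqref{bound} the two sets are equal. Lemma \ref{parity} (i) then gives
\[
p\big(S(n,t,x)\big)\equiv p\big(S(n,s,x)\big)+u\equiv h_s(x)+u=h_t(x)\pmod2 .
\]
So $x$ is selected at stage $t$.

\medskip\noindent\emph{No walk of odd length joins two members of $Y$.}
Consider a walk from $x\in Y$ to $y\in Y$. Choose $t$ so large that the walk lies in $G_t$ and both $x$ and $y$ are selected at stage $t$. Then $x\sim_t y$, so $S(n,t,x)=S(n,t,y)$, and hence $h_t(x)\equiv h_t(y)\pmod 2$. By Lemma \ref{heights} (i), $\chi_t(x)=\chi_t(y)$. The walk therefore has even length.

\medskip\noindent\emph{$Y$ is unbounded.}
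Let $n'\ge n$. By the minimality of $r$, there are $x\le s$ with $|S(n',s,x)|\ge r$. Since $S(n',s,x)\subseteq S(n,s,x)$, the bound \eqref{bound} shows that both are the same $r$-element set $S$. By Lemma \ref{parity} (ii), there is a $y\in X$ with $y\ge n'$ and $y\sim_s x$ such that $h_s(y)+2a(y)$ has parity $p(S)$. As $S(n,s,y)=S$, this $y$ is selected at stage $s$.

\medskip
It follows that $Y$ has an infinite subset computable from $G\oplus X\oplus a$, and any such subset is homogeneous.
\end{proof}

\subsection{$\RC_2$ from thin sets}

\begin{proof}[Proof of Theorem \ref{main}]
For $x<s$ define
\[
f(x,s)=\nu\big(h_s(x)+1\big).
\]
By Lemma \ref{heights} (iii), $f$ is stable. Let $H$ be an infinite set omitting the color $c$, and put $L=2^{c+1}$, $X=H$ and $a=0$. By Proposition \ref{omit}, it is enough to show that $(X,a)$ does not fill $\Z_L$.

Suppose $S_L(0,s,x)=\Z_L$, and let $E=\{y\in H:y\sim_s x\}$. Choose $t\in H$ with $t>s$. By Lemma \ref{heights} (ii), the numbers $h_t(y)$, $y\in E$, are obtained from the numbers $h_s(y)$ by adding a constant. So they too represent every residue modulo $L$. In particular, some $y\in E$ satisfies
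\[
h_t(y)+1\equiv2^c\pmod{2^{c+1}}.
\]
Then $y<t$ are both in $H$ and $f(y,t)=c$, a contradiction.

For the second statement, apply $\STS^2_k$ to the stable coloring $\min(f,k-1)$. A set that omits $c<k$ for this coloring also omits $c$ for $f$. Now $L$ is one of the standard numbers $2,4,\dots,2^k$, so Proposition \ref{omit} is available in $\RCA$.
\end{proof}

\subsection{$\RC_2$ and other combinatorial principles}

The principle $\FS^2$ states that every $f:[\N]^2\to\N$ has an infinite set $H$ such that $f(x,y)\notin H\setminus\{x,y\}$ for all $x<y$ in $H$. The principle $\RRT^n_2$ states that every coloring of $[\N]^n$ that uses each color at most twice is injective on $[H]^n$ for some infinite $H$.

\begin{corollary}\label{others}
Over $\RCA+I\Sigma^0_2$, both $\TS^2$ and $\FS^2$ imply $\RC_2$. For $n\ge2$, $\RRT^n_2$ implies $\RC_2$ over this theory if and only if $n\ge3$.
\end{corollary}

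\begin{proof}
Over $\RCA$, $\FS^2$ implies $\TS^2$ \cite{CGHJ}, and $\RRT^{n+1}_2$ implies $\RRT^n_2$ \cite{CM}. Moreover, $\RRT^3_2$ implies $\TS^2$ (Patey \cite{PateyRainbow}), by the following argument. Given $f$ and $b<x<y$, color $\{b,x,y\}$ by $\langle b',x,y\rangle$ if $f(x,y)=\langle b',b\rangle$ for some $b'<b$, and by $\langle b,x,y\rangle$ otherwise. Each color is used at most twice. If this coloring is injective on $[H]^3$ and $b'<b$ are the two least elements of $H$, then the rest of $H$ omits the $f$-color $\langle b',b\rangle$. All the asserted implications now follow from Theorem \ref{main}.

The failure for $n=2$ follows from known results. By \cite{BPS}, there is a computable locally $2$-colorable graph such that the oracles computing an infinite homogeneous set form a null class. Take a $2$-random $R$ outside this class, and consider the Turing ideal generated by its columns. Each column is $2$-random relative to the join of the earlier ones. By \cite{CM}, if $R'$ is $2$-random relative to $Z$, then $Z\oplus R'$ computes a solution of every $Z$-computable instance of $\RRT^2_2$. So the ideal is an $\omega$-model of $\RRT^2_2$ in which $\RC_2$ fails.
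\end{proof}

\section{Solving all computable instances at once}\label{secdense}

To prove Theorem \ref{dense} we forbid one residue for each computable graph. In order to get density $1$, the modulus must tend to infinity, and then Proposition \ref{omit} no longer applies directly. We therefore keep the modulus constant on very long intervals. A set that fills every $\Z_{2^n}$ will be able to bound the lengths of these intervals, and so will compute $\emptyset'$. Dichotomies of this kind, based on the settling time of $\emptyset'$, are familiar from the study of thin sets; see Cholak and Patey \cite{CP}.

\begin{proof}[Proof of Theorem \ref{dense}]
Regard the $e$-th partial computable function as an attempt to define the edge relation of a graph $G^e$. For $x\le s$, the height $h^e_s(x)$ is defined provided that $G^e_s$ is completely defined and $2$-colorable. It is a partial computable function of $e$, $s$ and $x$, bounded by $x+1$. Let $h^e(x)$ be its largest value over all $s$, or $0$ if it has no value. Then $h^e(x)$ is $\emptyset'$-computable uniformly in $e$ and $x$. If $G^e$ is total and locally $2$-colorable, then $h^e(x)=\lim_s h^e_s(x)$.

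Let $\mu(n)$ be the least stage by which all members of $\emptyset'$ below $n$ have been enumerated. Define
\[
b_0=0,\qquad b_{n+1}=\max\{b_n+1,\ \mu(n+1)\}.
\]
Every positive integer is uniquely of the form $2^x+i$ with $i<2^x$. If $b_n\le x<b_{n+1}$, put
\begin{equation}\label{defA}
2^x+i\in A\iff h^e(x)+2i\not\equiv0\pmod{2^n}\ \text{ for all }e<n.
\end{equation}
Then $A\le_T\emptyset'$.

\medskip\noindent\emph{$A$ has density $1$.}
Let $\varepsilon_x$ be the proportion of $[2^x,2^{x+1})$ lying outside $A$. Suppose $n\ge1$ and $b_n\le x<b_{n+1}$, so that $x\ge n$. Each $e<n$ excludes at most one residue class of values of $i$ modulo $2^{n-1}$. Hence $\varepsilon_x\le n2^{1-n}$, and so $\varepsilon_x\to0$. For $2^x\le N<2^{x+1}$, the proportion of $[1,N]$ lying outside $A$ is at most $\sum_{j\le x}\varepsilon_j2^{j-x}$, which tends to $0$.

\medskip\noindent\emph{Every infinite $H\subseteq A$ is $\RC_2$-bounding.}
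Let $G=G^e$ be total and locally $2$-colorable. Suppose for a contradiction that $H$ computes no infinite homogeneous set for $G$. Let $X$ be the set of $x$ such that $H$ meets $[2^x,2^{x+1})$. For $x\in X$, let $a(x)$ be the least $i$ with $2^x+i\in H$. Both $X$ and $a$ are computable from $H$. By Proposition \ref{omit}, $(X,a)$ fills $\Z_{2^n}$ for every $n\ge1$.

Define an $H$-computable sequence $(c_n)_{n>e}$ as follows. Let $c_{e+1}=b_{e+1}$. Given $c_n$, let $c_{n+1}$ be the least $s$ such that $S_{2^n}(c_n,s,x)=\Z_{2^n}$ for some $x\le s$.

We show by induction that $c_n\ge b_n$ for all $n>e$. Assume that $c_n\ge b_n$ but $s=c_{n+1}<b_{n+1}$. Take $x$ as in the definition of $c_{n+1}$, and let
\[
E=\{y\in X: y\ge c_n,\ y\sim_s x\}\subseteq[b_n,b_{n+1}).
\]
Apply Lemma \ref{heights} (ii) at a stage by which the heights of all members of $E$ have reached their limits. It shows that the numbers $h^e(y)+2a(y)$, $y\in E$, represent every residue modulo $2^n$. Choose $y\in E$ representing $0$. Since $e<n$, \eqref{defA} gives $2^y+a(y)\notin A$. But this number belongs to $H$. This contradiction completes the induction.

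Thus $c_n\ge\mu(n)$ for all $n>e$, and so $H$ computes $\emptyset'$. Then $H$ computes $\lim_s\chi_s$, which is a proper $2$-coloring of $G$. One of its color classes is an infinite homogeneous set, contrary to our assumption.
\end{proof}

\begin{remark}
By theorems of Harrison-Trainor, Liu and Lutz \cite{HLL}, every set of positive lower density has an infinite subset that does not compute $\emptyset'$, and indeed one that is not of PA degree. So Theorem \ref{dense} could not have been obtained by coding $\emptyset'$, or a completion of Peano arithmetic, into all infinite subsets of $A$.
\end{remark}

\section{Permutation constraints}\label{secperm}

An edge of a graph to be $2$-colored requires the value at one end to be a prescribed permutation of the value at the other. We now allow arbitrary permutations of a finite domain. In this section we work over the standard natural numbers.

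\begin{definition}
Let $k\ge2$, and let $\Gamma$ be the group of permutations of $\{0,\dots,k-1\}$. A \emph{permutation system} is a set $P$ of triples $(x,y,\pi)$ with $x,y\in\N$ and $\pi\in\Gamma$. A \emph{solution at stage $s$} is a map $\alpha:[0,s]\to\{0,\dots,k-1\}$ such that $\alpha(y)=\pi(\alpha(x))$ whenever $(x,y,\pi)\in P$ and $x,y\le s$. The system is \emph{locally solvable} if it has a solution at every stage. A partial map $\beta$ is \emph{consistent} if, for every $s$, its restriction to $[0,s]$ extends to a solution at stage $s$.
\end{definition}

\begin{theorem}\label{perm}
For every locally solvable permutation system $P$ there is a coloring $f:[\N]^2\to\N$, computable from $P$, with the following property. If $H$ is an infinite thin set for $f$, then $P\oplus H$ computes an infinite set $D$ and a consistent map with domain $D$.
\end{theorem}

\subsection{Coloring a free group}

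The function $\nu$ was useful because it takes every value on every arithmetic progression with odd difference. We need a noncommutative substitute. Let $F$ be the free group with one generator $[g]$ for each $g\in\Gamma$, and let $q_0:F\to\Gamma$ be the homomorphism sending $[g]$ to $g$. The finite quotients in the next proof are of a kind that goes back to Gasch\"utz \cite{Gaschutz}.

\begin{lemma}\label{split}
Let $q:F\to\Delta$ be a homomorphism onto a finite group. There are a homomorphism $q':F\to\Delta'$ onto a finite group with $\ker q'\subseteq\ker q$, and a set $T\subseteq\Delta'$, with the following property. If $v,w\in F$ and $q(w)$ has order $d>1$, then $\{q'(vw^{di}):i\in\N\}$ meets both $T$ and $\Delta'\setminus T$.
\end{lemma}

\begin{proof}
The group $K=\ker q$ is free of some finite rank $\rho$. Given $m\ge1$, let $N=|\Delta|^m$, and let $K'$ be the subgroup generated by the commutators and the $N$-th powers in $K$. It is normal in $F$. Let $q'$ be the quotient map onto $\Delta'=F/K'$. Then $|\Delta'|=|\Delta|^{1+m\rho}$.

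Suppose $q(w)$ has order $d>1$, and let $\ell$ be a prime dividing $d$. The subgroup $F_1$ generated by $K$ and $w$ is free. Hence the homomorphism $F_1\to\Z_d$ with kernel $K$ that sends $w$ to $1$ lifts to a homomorphism $\lambda:F_1\to\Z$. We have $\lambda(K)\subseteq d\Z$ and $\lambda(w)\equiv1\pmod d$. Consider the homomorphism
\[
K\to\Z_{\ell^m},\qquad u\mapsto\lambda(u)/d\bmod\ell^m .
\]
It vanishes on $K'$, because $\ell^m$ divides $N$. It sends $w^d$ to the residue of $\lambda(w)$, which is prime to $\ell$ and hence generates $\Z_{\ell^m}$. So $q'(w^d)$ has order at least $\ell^m\ge2^m$.

There are at most $|\Delta'|^2$ sets of the form in the statement, and each has at least $2^m$ elements. The probability that a uniformly random $T\subseteq\Delta'$ contains or avoids one of them is therefore at most $|\Delta|^{2+2m\rho}\,2^{1-2^m}$. This is less than $1$ for large $m$.
\end{proof}

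Start with $q_0$ and $\Delta_0=\Gamma$, and apply the lemma repeatedly. This gives maps $q_j:F\to\Delta_j$ and sets $T_j\subseteq\Delta_{j+1}$. The conclusion of the lemma is a decidable property of finite data, so the sequence can be found computably by exhaustive search. Let the \emph{color} of $u\in F$ be the least $j$ with $q_{j+1}(u)\in T_j$, or $\infty$ if there is none. Whether $u$ has color $c$ is decidable, and depends only on $q_{c+1}(u)$.

\begin{lemma}\label{allcolors}
If $v,w\in F$ and $q_0(w)\ne1$, then for every $c\in\N$ some $vw^i$ has color $c$.
\end{lemma}

\begin{proof}
Suppose that $vw^i$ has color at least $j$; for $j=0$ any $i$ will do. The order $d$ of $q_j(w)$ exceeds $1$, since $\ker q_j\subseteq\ker q_0$. Adding a multiple of $d$ to $i$ does not change $q_j(vw^i)$, so it keeps the color at least $j$. By Lemma \ref{split}, one such change makes the color equal to $j$, and another makes it at least $j+1$. The lemma follows by induction on $j$.
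\end{proof}

\subsection{Proof of Theorem \ref{perm}}

Let $\sim_s$ refer to the graph that joins $x$ and $y$ whenever $P$ contains a triple $(x,y,\pi)$. We define $w_s(x)\in F$ for $x\le s$ by recursion on $s$, writing $\gamma_s(x)=q_0(w_s(x))$.

Let $w_s(s)=1$ for every $s$. Consider a component $C$ at stage $s$. If $C$ is not joined to $s+1$, let $w_{s+1}=w_s$ on $C$. Otherwise, take the first constraint linking $s+1$ with some $y\in C$, and write it as $\alpha(y)=\pi(\alpha(s+1))$. Put
\[
w_{s+1}(x)=w_s(x)\,[\gamma_s(y)^{-1}\pi]\qquad(x\in C).
\]
Induction on the stage gives two facts.
\begin{enumerate}
\item[(a)] If $x\sim_s y$ and $t\ge s$, then $w_s(x)^{-1}w_t(x)=w_s(y)^{-1}w_t(y)$.
\item[(b)] If $\alpha$ is a solution at stage $s$, then $\gamma_s(x)^{-1}(\alpha(x))$ is constant on each component at stage $s$.
\end{enumerate}
For (b), note that on the component of $s+1$ at stage $s+1$ the constant is $\alpha(s+1)$.

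For $x<s$, let $f(x,s)$ be the minimum of $x$ and the color of $w_s(x)$. This is computable from $P$. Let $H$ be an infinite set omitting $c$. We may assume $\min H>c$, so that $w_t(y)$ does not have color $c$ for any $y<t$ in $H$. Let $\Delta=\Delta_{c+1}$, and write $u\mapsto\bar u$ for the induced homomorphism $\Delta\to\Gamma$. Put
\[
S(n,s,x)=\{q_{c+1}(w_s(y)):y\in H,\ y\ge n,\ y\sim_s x\}.
\]

\medskip\noindent\textbf{Step 1.}
Call a nonempty set $S\subseteq\Delta$ \emph{rigid} if $Su=S$ implies $\bar u=1$. The kernel of $u\mapsto\bar u$ is normal, so right translates of rigid sets are rigid.

Every nonempty $S(n,s,x)$ is rigid. Indeed, choose $t\in H$ with $t>s$. By (a), the set
\[
S'=\{q_{c+1}(w_t(y)):y\in H,\ y\ge n,\ y\sim_s x\}
\]
is a right translate of $S(n,s,x)$. It contains the image of no word of color $c$. If $S'u=S'$ with $\bar u\ne1$, then $S'$ contains a left coset of $\langle u\rangle$, contradicting Lemma \ref{allcolors}.

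Choose a representative $S_0$ of each right translation class of rigid sets, and put $\kappa(S_0u)=\bar u$. Rigidity makes $\kappa$ well defined, and $\kappa(Su)=\kappa(S)\bar u$ for every rigid $S$ and every $u\in\Delta$.

\medskip\noindent\textbf{Step 2.}
Let $r$ be least such that, for some $n$, all the sets $S(n,s,x)$ have at most $r$ elements. Fix such an $n$. Say that $x\in H$ is \emph{settled at stage $s$} if $n\le x\le s$ and $|S(n,s,x)|=r$. Let $Y$ be the set of $x$ that are settled at some stage. It is c.e.\ in $P\oplus H$. It is also infinite: we have $r\ge1$, and for each $n'\ge n$ some $S(n',s,x)$ has $r$ elements, so that every vertex contributing to this set is settled.

For $x$ settled at stage $s$, define
\[
\theta(x)=\gamma_s(x)\,\kappa\big(S(n,s,x)\big)^{-1}\in\Gamma .
\]
This does not depend on $s$. To see this, let $t\ge s$ and $u=q_{c+1}(w_s(x)^{-1}w_t(x))$. By (a) and the choice of $r$ we have $S(n,t,x)=S(n,s,x)u$. So $x$ is settled at stage $t$, and both $\gamma_s(x)$ and $\kappa(S(n,s,x))$ have been multiplied on the right by $\bar u$.

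If $x\sim_t y$ are both settled at stage $t$, then $S(n,t,x)=S(n,t,y)$. By (b), every solution $\alpha$ at stage $t$ therefore satisfies
\begin{equation}\label{frame}
\theta(x)^{-1}(\alpha(x))=\theta(y)^{-1}(\alpha(y)).
\end{equation}

\medskip\noindent\textbf{Step 3.}
For $x\in Y$ and $t\ge x$, let
\[
V_t(x)=\{\theta(x)^{-1}(\alpha(x)):\alpha\text{ is a solution at stage }t\}.
\]
These sets are nonempty and decrease with $t$ to a limit $V(x)$. Let $m$ be least such that $|V(x)|=m$ for infinitely many $x\in Y$. Remove from $Y$ the finitely many $x$ with $|V(x)|<m$. For each remaining $x$, we have $|V(x)|=m$ exactly when $|V_t(x)|=m$ for some $t$, and in that case $V(x)=V_t(x)$. Hence $P\oplus H$ computes an infinite set $D\subseteq Y$ together with $\theta(x)$ and $V(x)$ for $x\in D$. Define
\[
\beta(x)=\theta(x)\big(\min V(x)\big)\qquad(x\in D).
\]

To see that $\beta$ is consistent, fix $s$. Choose $t\ge s$ such that each $x\in D\cap[0,s]$ is settled at stage $t$ and has $V_t(x)=V(x)$. Let $C$ be a component at stage $t$ that meets $D\cap[0,s]$, and fix $x$ in the intersection. Some solution $\alpha$ at stage $t$ has $\alpha(x)=\beta(x)$. For any other $y$ in the intersection, \eqref{frame} gives first $V(y)=V(x)$ and then $\alpha(y)=\beta(y)$. Solutions can be chosen independently on different components. So there is a solution at stage $t$, and hence one at stage $s$, that agrees with $\beta$ on $D\cap[0,s]$. \qed

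\section{Conclusion}

In Sections \ref{secheights} and \ref{secperm}, the number of solutions on a connected finite piece of the instance is bounded independently of the size of the piece. This is what allows the sets $S(n,s,x)$ to stop growing. For $3$-colorings there is no such bound, and our method does not reach $\RC_3$.

\begin{question}
Does $\TS^2$, or $\FS^n$ for some $n$, imply $\RWKL$ in $\omega$-models?
\end{question}

We used $I\Sigma^0_2$ only to choose $r$ in \eqref{bound}, and only when the omitted color is nonstandard.

\begin{question}
Does $\TS^2$ imply $\RC_2$ over $\RCA$ alone?
\end{question}

Finally, Theorem \ref{dense} controls one side of a partition. The two-sided version is a special case of the problem in \cite{PateyOpen}.

\begin{question}
Is there a set $A$ such that every infinite subset of $A$, and every infinite subset of its complement, is $\RC_2$-bounding?
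\end{question}

Any path through a universal instance of $\RWKL$ would be such a set. A negative answer would therefore show that $\RWKL$ has no universal instance.

\end{document}
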